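\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{array}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\ext}[1]{{\textstyle\bigwedge}^{#1}}
\newcommand{\tr}{\mathbin{\triangleleft}}

\title{A Non-Uniform Indecomposable Family on the Adams 4-Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the class $g_j$ on the 4-line of the classical Adams spectral sequence survives to roughly the $E_{j/2}$ page. The $g_j$ family therefore violates the Uniform Doomsday Conjecture, in contrast to the four families treated by Benson--Li. The main step is the vanishing of $\Ext_{\mathcal A}^{s,3\cdot2^j}(\F,\F)$ for $s\geq5$ and $j\geq2s-4$. We obtain it by adding coefficients to Weinan Lin's polynomial model of the Lambda algebra and proving that certain exterior powers have no higher cohomology. We also show that $d_2(p_j')=h_0T_{j-1}\neq0$ for all $j\geq2$, which is the best possible range and settles the two cases left open by Benson--Li.
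\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The $E_2$ page of the 2-primary Adams spectral sequence
\[
\Ext^{s,t}=\Ext_{\mathcal A}^{s,t}(\F,\F)\Longrightarrow\pi_{t-s}\mathbb S_2
\]
carries an operation $\Sq^0:\Ext^{s,t}\to\Ext^{s,2t}$. The iterates of $\Sq^0$ on a class form a \emph{$\Sq^0$ family}, which is called nontrivial if none of its members is zero. Minami (\cite{Minami}) predicted that such families cannot persist in homotopy:

\begin{conj}[New Doomsday]
Every $\Sq^0$ family has only finitely many members that survive to $E_\infty$.
\end{conj}

For the family $h_j$ this is the theorem of Adams (\cite{Adams}), and for $h_j^2$ it is the theorem of Hill--Hopkins--Ravenel (\cite{HHR}). Adams found one formula, $d_2(h_j)=h_0h_{j-1}^2$, which accounts for the whole family. Burklund--Xu (\cite{BX}) found another, $d_4(h_j^3)=h_0^3g_{j-2}$, and proposed that there is always such a formula:

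\begin{conj}[Uniform Doomsday]
For each nontrivial $\Sq^0$ family $\{a_j\}$ there are a $\Sq^0$ family $\{b_j\}$, a class $c$ and an integer $r\geq2$ with
\[
d_r(a_j)=c\cdot b_j\neq0
\]
for all large $j$.
\end{conj}

Weinan Lin recently showed that the Kervaire classes are a counterexample. His argument rests on a vanishing theorem in internal degrees near a power of 2:

\begin{thm}[\cite{WLin}]
The group $\Ext^{s,2^j}$ is zero for $s\geq3$ and $j\geq2s-4$. For each $r$, the class $h_j^2$ survives to $E_r$ once $j$ is large enough.
\end{thm}

It remains to find out which families do behave uniformly. On the 4-line the indecomposables form seven families (\cite{WHLin}, \cite{Chen}):
\[
d_j,\quad e_j,\quad f_j,\quad g_{j+1},\quad p_j,\quad D_3(j),\quad p_j'\qquad(j\geq0).
\]
Benson--Li established uniform differentials on four of them:

\begin{thm}[\cite{BL}]\label{thm:BL}
For $j\geq0$ there are nonzero differentials
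\[
\begin{aligned}
d_3(f_{j+2})&=h_1h_{j+4}Q_3(j),&\qquad d_2(p_{j+4})&=h_0h_{j+3}p_{j+3}',\\
d_2(D_3(j+2))&=h_0K_{j+1},&\qquad d_2(p_{j+4}')&=h_0T_{j+3}.
\end{aligned}
\]
\end{thm}

They also report that the $e_j$ family has been settled by Li--Li, and they announce a result for $d_j$, joint with Hou, Yuxuan Li and Xu. Their paper leaves two questions. The first concerns the classes $g_j\in\Ext^{4,3\cdot2^{j+2}}$, about which their method says nothing. The second is whether the formula for $p_j'$ also gives nonzero differentials on $p_2'$ and $p_3'$; the other three formulas are known to start at the right place. We answer both. Put $\ell(0)=0$ and $\ell(n)=\lfloor\log_2n\rfloor+1$ for $n\geq1$.

\begin{thm}[Main Theorem]\label{thm:main}
\leavevmode
\begin{enumerate}[(1)]
\item Let $r\geq2$ and $j\geq2r+6+\ell(r-1)$. Then $g_j$ survives to a nonzero class on the $E_{r+1}$ page. In particular, the Uniform Doomsday Conjecture is false for the $g_j$ family.
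\item We have $d_2(p_j')=h_0T_{j-1}\neq0$ for all $j\geq2$, while $d_2(p_1')=0$.
\end{enumerate}
\end{thm}

\begin{rem}
Let $r_j$ be the length of the nonzero differential on $g_j$, with $r_j=\infty$ if there is none. Part (1) gives $\liminf r_j/j\geq1/2$. We do not prove that $r_j$ is finite for large $j$, which is what the New Doomsday Conjecture asserts for this family. We also prove nothing about $d_j$.
\end{rem}

Part (1) holds because the possible targets are zero:

\begin{thm}\label{thm:vanishing}
\leavevmode
\begin{enumerate}[(1)]
\item $\Ext^{s,3\cdot2^j}=0$ for $s\geq5$ and $j\geq2s-4$.
\item $\Ext^{s,3\cdot2^j+u}=0$ for $u\geq0$, $s\geq u+5$ and $j\geq2s+\ell(u)$.
\end{enumerate}
\end{thm}

The classes $g_j$ show that $5$ cannot be replaced by $4$. Part (1) implies that $\Sq^i(g_j)=0$ for all $i\geq1$ and $j\geq9$, and in particular that $g_j^2=0$. This explains why Bruner's formula, the source of the differentials in Theorem~\ref{thm:BL}, produces none on $g_j$.

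Our proof uses three things from \cite{WLin}: a model of the Lambda algebra by symmetric polynomials, the idea of building a homotopy by singling out one variable, and a recursion for the Cartan--Eilenberg spectral sequence. In degree $2^j$, Lin contracts the error term of his homotopy by induction on $j$. In degree $3\cdot2^j$ the error term involves infinitely many other degrees, in which the cohomology does not vanish. The new step is to assemble these degrees into coefficient modules. We show that the modules which arise are built from tensor and exterior powers of a single module $E$, and that $E$, $\ext2E$, $\ext3E$ and $E\otimes\ext2E$ have no cohomology above degree 2.

Section~\ref{sec:recollections} collects what we need from earlier work. Section~\ref{sec:coefficients} sets up coefficient modules and the homotopy, and Section~\ref{sec:acyclic} proves the vanishing theorem after inverting $\Sq^0$. Sections~\ref{sec:g} and~\ref{sec:p} treat the two families. Section~\ref{sec:p} depends only on Section~\ref{sec:recollections}.

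\section{Recollections on Lin's Method}\label{sec:recollections}

Let $\mathbb D=\mathbb Z[1/2]$. A positive element $m\in\mathbb D$ is uniquely a sum of distinct powers of 2. We call these the \emph{digits} of $m$ and write $\alpha(m)$ for their number. The letters $\varepsilon,\mu,\nu$ always denote elements of $2^{\mathbb Z}$. We abbreviate $\Sq^0$ to $F$.

\subsection{The Lambda Algebra}

Write $l_a=\lambda_{a-1}$ for the generator of the Lambda algebra in internal degree $a$. The endomorphism $l_a\mapsto l_{2a}$ induces $F$ on cohomology. Inverting it, as in \cite{Palmieri}, gives a differential algebra $L$ with generators $l_a$ for positive $a\in\mathbb D$. We call the internal degree the \emph{weight}, and we write $L^s_t$ for the part of length $s$ and weight $t$. Thus
\begin{equation}\label{eq:colim}
H^s(L_t)=\operatorname*{colim}_j\,\Ext^{s,2^jt},
\end{equation}
where the colimit is taken along $F$.

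From now on polynomials have coefficients in $\F$ and nonnegative exponents in $\mathbb D$, so that square roots exist and are unique. Put
\[
Z\tr X=Z+\sqrt{ZX}=\sqrt{Z^2+ZX}.
\]
Then
\begin{equation}\label{eq:braid}
(Z\tr X)\tr(X'\tr X)=\bigl(Z(Z+X)(Z+X')(Z+X+X')\bigr)^{1/4}
\end{equation}
is symmetric in $X$ and $X'$. For a list $\mathbf X=(X_1,\dots,X_s)$, let $\mathbf X_{(i)}$ be the list with $X_i$ omitted. The operation $\tr$ is applied to a list entry by entry.

\begin{prop}[{\cite[Lemmas 2.9 and 2.12, equations (2.10) and (2.11)]{WLin}}]\label{prop:model}
The space $L^s_t$ embeds in the space of symmetric polynomials in $s$ variables which are homogeneous of degree $t$, in such a way that the following hold.
\begin{enumerate}[(1)]
\item $F$ acts by squaring, and every monomial of an element of $L^s$ contains all $s$ variables.
\item Left multiplication and the differential are given by
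\[
(l_ax)(\mathbf X)=\sum_iX_i^a\,x(\mathbf X_{(i)}\tr X_i),\qquad
(\partial x)(\mathbf X)=\sum_i\bigl(x(\mathbf X_{(i)}\tr X_i)+x(\mathbf X_{(i)})\bigr).
\]
\item For $x\in L^s$, the coefficient of each power of $T$ in $x(T,X_1,\dots,X_{s-1})$ lies in $L^{s-1}$.
\end{enumerate}
\end{prop}

Lin states this for the span of the words $l_{b_1}l_{2b_2}\cdots l_{2^{s-1}b_s}$ with integral $b_i$, and for the operations $x\mapsto l_aFx$ and $F\partial$. A power of $F$ carries any element of $L$ into that span, so the form above follows by taking square roots.

We need the following facts about \eqref{eq:colim}. The first is classical (\cite{Adams}, \cite{Wang}), and the second follows from \cite[Theorem 2.1]{WLin}.

\begin{prop}\label{prop:known}
\leavevmode
\begin{enumerate}[(1)]
\item $H^2(L)$ is spanned by the products $l_\mu l_\nu$. In cohomology $l_\mu l_{2\mu}=0$, and $l_\mu^2l_\nu\neq0$ for $\nu\geq4\mu$.
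\item $H^s(L_\nu)=0$ for $s\geq3$.
\end{enumerate}
\end{prop}

\subsection{The Cartan--Eilenberg Spectral Sequence}

Let $V$ be the comodule over the dual Steenrod algebra with basis $x_0,x_1,\dots$, where $|x_i|=2^i$, and with coaction $x_i\mapsto\sum_k\xi_{i-k}^{2^k}\otimes x_k$. Put $R_q=\operatorname{Sym}^qV$, and write $\Ext^{a,t}(M)$ for the cohomology of a comodule $M$.

The Hopf subalgebra of squares gives a multiplicative spectral sequence converging to $\Ext$. In internal degree $t$ it has the form
\begin{equation}\label{eq:CE}
E_2^{a,q}=\Ext^{a,(t+q)/2}(R_q)\Longrightarrow\Ext^{a+q,t},\qquad d_r:E_r^{a,q}\to E_r^{a+r,q-r+1},
\end{equation}
where $E_2^{a,q}=0$ if $t+q$ is odd (\cite[Corollary 3.4]{WLin}; see also \cite{BX}). The edge homomorphism from the row $q=0$ is $F$, and $x_0\in E_2^{0,1}$ detects $h_0$.

By a \emph{product of degree $b$} we mean a tensor product of comodules $R_q$ whose indices add up to $b$. The next statement is Lin's recursion, in which we have written $t$ for his $2^j+u$; there $u$ is an arbitrary integer.

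\begin{lem}[{\cite[Lemma 3.5]{WLin}}]\label{lem:recursion}
Let $M$ be a product of degree $b$ with first factor $R_m$, where $m>0$ if $b>0$. Let $\delta\in\{0,1\}$ be the parity of $m$. Suppose that $\Ext^{a,t}(M)\neq0$. Then there are integers $c,l\geq0$ with $m+c+l=b$, and a product $M'$ of degree $b'$, such that $\Ext^{a',t'}(M')\neq0$ and one of the following holds:
\begin{enumerate}[(I)]
\item $a'=a$, \ $b'=(m-\delta)/2+l$, \ $2t'=t-c-\delta$;
\item $a'=a-q-i$, \ $b'=m+l+q$, \ $2t'=t-c+q$, \ for some $q\geq1$ and $0\leq i\leq m$.
\end{enumerate}
\end{lem}

\section{Obtaining a Homotopy with Coefficients}\label{sec:coefficients}

\subsection{Coefficient Modules}

\begin{defn}
A \emph{module} is a $\mathbb D$-graded vector space $N=\bigoplus N_w$ with linear maps $S^b:N_w\to N_{w+b}$, for $0\leq b\in\mathbb D$, subject to three conditions: $S^0$ is the identity, each sum $S_Xn=\sum_bX^bS^bn$ is finite, and the operator $S_XS_{X'\tr X}$ is symmetric in $X$ and $X'$. We call $w$ the weight.
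\end{defn}

Put $C^s(N)=\bigoplus_wN_w\otimes L^s_w$, and regard its elements as symmetric polynomials with values in $N$. Define
\begin{equation}\label{eq:d}
(\partial\gamma)(\mathbf X)=\sum_i\bigl(S_{X_i}\gamma(\mathbf X_{(i)}\tr X_i)+\gamma(\mathbf X_{(i)})\bigr).
\end{equation}
By Proposition~\ref{prop:model}, this says that
\[
\partial(n\otimes x)=n\otimes\partial x+\sum_{b>0}S^bn\otimes l_bx.
\]
The terms of $\partial^2\gamma$ cancel in pairs. For the terms in which $\tr$ is applied twice, this follows from \eqref{eq:braid} and the symmetry condition. For the remaining terms, it holds because omitting a variable commutes with the other operations. We write $H^s(N)$ for the cohomology of $C(N)$. Short exact sequences of modules give long exact sequences.

We use the following constructions.
\begin{enumerate}[(a)]
\item $\F(t)$ is one-dimensional in weight $t$, with $S_X=1$. Thus $H^s(\F(t))=H^s(L_t)$.
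\item Tensor products and exterior powers are modules, with $S_X$ acting on every factor. The part $N_{>0}$ of positive weight is a submodule of $N$.
\item The \emph{twist} $\Phi N$ is $N$ with its weights doubled and $S_X$ replaced by $S_{X^2}$. Squaring gives an isomorphism of complexes $C(N)\cong C(\Phi N)$.
\item $A$ is the polynomial ring on $T$, where $T$ has weight $-1$ and $S_Xf(T)=f(T\tr X)$. It is a module by \eqref{eq:braid}.
\item $E_\nu$ has basis $y_\mu$ for $\mu\leq\nu$, where $y_\mu$ has weight $\mu$ and
\[
S_Xy_\mu=\sum_{\mu\leq\mu'\leq\nu}X^{\mu'-\mu}y_{\mu'}.
\]
\end{enumerate}
To see that $E_\nu$ is a module, note that $S_X^{-1}y_\mu=y_\mu+X^\mu y_{2\mu}$, with the convention that $y_\mu=0$ for $\mu>\nu$. Hence
\[
S_{X'\tr X}^{-1}S_X^{-1}y_\mu=y_\mu+\bigl(X+X'+\sqrt{XX'}\bigr)^\mu y_{2\mu}+\bigl(XX'(X+X')\bigr)^\mu y_{4\mu},
\]
which is symmetric. We have $\Phi E_\nu=E_{2\nu}$ and $E_{\nu/2}=E_\nu/\langle y_\nu\rangle$.

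Let $\nu_1>\dots>\nu_n$, and put $\nu_0=2\nu$. In $\ext nE_\nu$ we have
\begin{equation}\label{eq:wedge}
S_X(y_{\nu_1}\wedge\dots\wedge y_{\nu_n})=\sum_{\nu_i\leq\nu_i'<\nu_{i-1}}X^{\sum(\nu_i'-\nu_i)}\,y_{\nu_1'}\wedge\dots\wedge y_{\nu_n'}.
\end{equation}
Indeed, for $i\geq2$, adding $X^{\nu_{i-1}-\nu_i}S_Xy_{\nu_{i-1}}$ to $S_Xy_{\nu_i}$ removes the terms with index at least $\nu_{i-1}$.

Our vanishing results all pass through the next lemma. It plays the part of the mapping cone argument in \cite[Section 2.2]{WLin}.

\begin{lem}\label{lem:tower}
Let $P(E)$ stand for $\ext nE$ with $n\geq1$, or for $E\otimes\ext2E$. Let $J$ be the kernel of $P(E_1)\to P(E_{1/2})$. If the map $H^s(J)\to H^s(P(E_1))$ is zero, then $H^s(P(E_\nu))=0$ for every $\nu$.
\end{lem}
\begin{proof}
The hypothesis says that $H^s(P(E_1))\to H^s(P(E_{1/2}))$ is injective. By twisting, $H^s(P(E_\nu))\to H^s(P(E_{\nu/2}))$ is injective for every $\nu$. A cochain involves only finitely many $y_\mu$, so it maps to zero after finitely many of these projections.
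\end{proof}

Exterior powers of $E_\nu$ also occur inside $A$. For a power $c$ of 2 and $n\geq1$, let $A_c^n$ be the span of the $T^m$ with $0<m<c$ and $\alpha(c-m)\geq n$. Put $A_c=A_c^1$.

\begin{lem}\label{lem:digits}
Each $A_c^n$ is a submodule of $A$, and there is an isomorphism
\[
A_c^n/A_c^{n+1}\cong\F(-c)\otimes\ext nE_{c/2},\qquad T^{c-\nu_1-\dots-\nu_n}\mapsto y_{\nu_1}\wedge\dots\wedge y_{\nu_n}.
\]
\end{lem}
\begin{proof}
We have $S_XT^m=T^m(1+\sqrt{X/T})^m$. This is the sum of the terms $X^bT^{m-b}$ for which every digit of $2b$ is a digit of $m$.

Let $c-m$ have digits $\nu_1>\dots>\nu_n$, and put $\nu_0=c$. The digits of $m$ are the powers of 2 in $[\nu_n,c/2]$ other than $\nu_1,\dots,\nu_{n-1}$. So the possible $b$ are the sums $b_1+\dots+b_n+\eta$, where $b_i$ is a multiple of $\nu_i$ with $0\leq b_i<\nu_{i-1}/2$, and $\eta\in\{0,\nu_n/2\}$. Then
\[
c-(m-b)=(\nu_1+b_1)+\dots+(\nu_n+b_n)+\eta.
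\]
The digits of $\nu_i+b_i$ lie in $[\nu_i,\nu_{i-1})$, and these intervals are disjoint. The right side therefore has at least $n$ digits. It has exactly $n$ if and only if $\eta=0$ and each $\nu_i+b_i$ is a power of 2. These are the terms of \eqref{eq:wedge}.
\end{proof}

\subsection{The Homotopy}

The following criterion extends the homotopy of \cite[Lemma 2.14]{WLin} to arbitrary coefficients.

\begin{prop}\label{prop:criterion}
Let $W$ be a module whose weights are positive and contain no infinite increasing sequence. Put $N=\Phi W$, and let $c$ be a power of 2 which is at least as large as every weight of $N$. Let $Q$ be a quotient of $(N\otimes A_c)_{>0}$ which contains $W$ as a submodule. Suppose that the following hold for every $n\in N_w$.
\begin{enumerate}[(i)]
\item If $0<m\leq b+w/2$, then the image of $S^bn\otimes T^m$ in $Q$ lies in $W$.
\item The image of $\sum_bS^bn\otimes T^{b+w/2}$ is the element $\bar n\in W_{w/2}$ corresponding to $n$.
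\end{enumerate}
Then $H^s(W)\to H^s(Q)$ is zero for $s\geq2$.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:model}(3), setting the first variable equal to $T$ defines a map
\[
h:C^s(N)\to C^{s-1}(N\otimes A),\qquad(h\gamma)(\mathbf X)=\gamma(T,\mathbf X).
\]
Consider the chain map $\theta=\partial h+h\partial$. Evaluate \eqref{eq:d} on the list $(T,\mathbf X)$. The summands belonging to the $X_i$ add up to $\partial h\gamma$, and the summand belonging to $T$ gives
\[
(\theta\gamma)(\mathbf X)=S_T\gamma(\mathbf X\tr T)+\gamma(\mathbf X).
\]

For $x\in L^s_w$, write $x(\mathbf X\tr T)=\sum_kT^kx^{[k]}(\mathbf X)$. Here $0\leq k\leq w/2$, and the extreme coefficients are $x^{[0]}=x$ and $x^{[w/2]}=F^{-1}x$. The case $N=\F(w)$ of the formula for $\theta$ shows that $x^{[k]}\in L^s$. In general
\[
\theta(n\otimes x)=\sum_{(b,k)\neq(0,0)}(S^bn\otimes T^{b+k})\otimes x^{[k]}.
\]
The factor $S^bn\otimes T^{b+k}$ has weight $w-k\geq w/2$. Thus $\theta$ takes values in $C((N\otimes A_c)_{>0})$. For $s\geq2$ the same is true of $h$, by Proposition~\ref{prop:model}(1). So the induced chain map $\bar\theta:C(N)\to C(Q)$ is zero on $H^s$ for $s\geq2$.

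By (i), $\bar\theta$ takes values in $C(W)$. By (ii),
\[
\bar\theta(n\otimes x)=\bar n\otimes F^{-1}x+(\text{terms of weight greater than }w/2).
\]
The leading term is an isomorphism $C(N)\to C(W)$, and the weights contain no infinite increasing sequence. Hence $\bar\theta:C(N)\to C(W)$ is an isomorphism of complexes, and the claim follows.
\end{proof}

\section{Vanishing after Inverting \texorpdfstring{$\Sq^0$}{Sq0}}\label{sec:acyclic}

This section is devoted to the following theorem:

\begin{thm}\label{thm:perfect}
$H^s(L_3)=0$ for $s\geq5$.
\end{thm}

We first treat $E_\nu$ and its second and third exterior powers. We then treat $E_\nu\otimes\ext2E_\nu$, and the theorem follows from a long exact sequence. Twisting does not change cohomology, so a statement proved for one value of $\nu$ holds for all of them.

\subsection{Exterior Powers}

\begin{prop}\label{prop:E}
$H^s(E_\nu)=0$ for $s\geq2$.
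\end{prop}
\begin{proof}
The kernel of $E_1\to E_{1/2}$ is $\F(1)$. By Proposition~\ref{prop:known}, it has no cohomology in degrees $s\geq3$, and its $H^2$ is spanned by $y_1\otimes l_{1/2}^2$. In $C(E_1)$ this is the coboundary of $y_{1/2}\otimes l_{1/2}$. Now apply Lemma~\ref{lem:tower}.
\end{proof}

For $n=2,3$, let $U_n$ be the kernel of $\ext nE_1\to\ext nE_{1/2}$, so that
\[
U_n=y_1\wedge\ext{n-1}E_{1/2}\cong\F(1)\otimes\ext{n-1}E_{1/2}.
\]
We also use the standard filtration of a tensor square in characteristic 2. It gives
\begin{equation}\label{eq:square}
E_\nu\otimes E_\nu\quad\text{a filtration with quotients}\quad\ext2E_\nu,\quad E_{2\nu},\quad\ext2E_\nu.
\end{equation}

\begin{lem}\label{lem:H2}
$H^2(\ext2E_\nu)=H^2(\ext3E_\nu)=0$.
\end{lem}
\begin{proof}
The module $\ext3E_\nu$ is a union of finite-dimensional submodules, each an iterated extension of modules $\F(w)$ with $\alpha(w)=3$. For such $w$ we have $H^2(L_w)=0$ by Proposition~\ref{prop:known}(1). This proves the second claim.

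For the first, Lemma~\ref{lem:tower} reduces us to showing that $H^2(U_2)=0$. Suppose not. Represent a nonzero class by a cocycle $\sum_\mu(y_1\wedge y_\mu)\otimes\gamma_\mu$ whose least index $\mu$ is as large as possible. Then $\gamma_\mu$ is a cocycle representing a nonzero class in $H^2(L_{1+\mu})$. So $\mu\leq1/4$ and this class is $l_\mu l_1$. The cocycle condition at $y_1\wedge y_{2\mu}$ reads $l_\mu\gamma_\mu=\partial\gamma_{2\mu}$, which contradicts $l_\mu^2l_1\neq0$.
\end{proof}

\begin{prop}\label{prop:exterior}
The modules $\ext2E_\nu$, $E_\nu\otimes E_\nu$ and $\ext3E_\nu$ have $H^s=0$ for $s\geq2$. The modules $U_2$ and $U_3$ have $H^s=0$ for $s\geq3$.
\end{prop}
\begin{proof}
We treat $\ext nE_\nu$ first for $n=2$ and then for $n=3$. The case $n=2$ gives the claim for $E_\nu\otimes E_\nu$, by \eqref{eq:square} and Proposition~\ref{prop:E}, so that claim is available when $n=3$.

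We will apply Proposition~\ref{prop:criterion} with
\[
W=U_n,\qquad N=\F(2)\otimes\ext{n-1}E_1,\qquad c=4.
\]
Put $B=A_4/A_4^3$ and $Q_0=(N\otimes B)_{>0}$. The module $B$ has a basis of monomials $T^m$ with $\alpha(4-m)\leq2$, and it is filtered by the exponent $m$. The weights of $N$ are at most $7/2$, so only exponents $m<7/2$ occur in $Q_0$. The table lists these exponents in increasing order. It also gives the subquotients of $B$, identified by Lemma~\ref{lem:digits}, and the resulting subquotients of $Q_0$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l|l}
\text{exponents}&\text{part of }B&\text{part of }Q_0,\ n=2&\text{part of }Q_0,\ n=3\\\hline
2-\mu\quad(\mu\leq1)&\F(-2)\otimes E_1&E_1\otimes E_1&\ext2E_1\otimes E_1\\
2&\F(-2)&E_1&\ext2E_1\\
3-\mu\quad(\mu\leq\frac12)&\F(-3)\otimes E_{1/2}&E_{1/2}&E_{1/2}\otimes E_{1/2}\text{ and }E_{1/4}\\
3&\F(-3)&0&E_{1/2}\\
\frac72-\mu\quad(\mu\leq\frac14)&\F(-\frac72)\otimes E_{1/4}&0&E_{1/4}
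\end{array}
\]
In the last three rows, the condition of positive weight leaves the following elements. For $n=2$ they are the $y_1\otimes T^{3-\mu}$. For $n=3$ they are
\[
(y_1\wedge y_\varepsilon)\otimes T^{3-\mu},\quad(y_{1/2}\wedge y_\varepsilon)\otimes T^{5/2},\quad(y_1\wedge y_\varepsilon)\otimes T^3,\quad(y_1\wedge y_{1/2})\otimes T^{7/2-\mu}.
\]

The first row is a submodule of $Q_0$. It maps onto $\ext nE_1$ by $v\otimes T^{2-\mu}\mapsto v\wedge y_\mu$. Let $Z$ be spanned by the kernel of this map and by the elements $v\otimes T^2$ with $v$ divisible by $y_1$. Since $S_XT^2=T^2+XT$ and $T$ corresponds to $y_1$, the subspace $Z$ is a submodule. Put $Q=Q_0/Z$. Then
\[
U_n\subset\ext nE_1\subset Q,
\]
and $Q/\ext nE_1$ is an iterated extension of $\ext{n-1}E_{1/2}$ and the modules in the last three rows. Hence
\begin{equation}\label{eq:coker}
H^s(Q/\ext nE_1)=0\qquad(s\geq2).
\end{equation}

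We now check the two conditions of Proposition~\ref{prop:criterion}. Let $v=y_{\varepsilon_1}\wedge\dots\wedge y_{\varepsilon_{n-1}}$, with $\varepsilon_1>\dots>\varepsilon_{n-1}$, have weight $e$ in $\ext{n-1}E_1$. Its weight in $N$ is $w=2+e$. Let $v'$ be a monomial of weight $e'=e+b$ occurring in $S^bv$.

For (i), the exponents to consider satisfy
\[
m\leq1+e'-e/2<1+e'\leq5/2.
\]
So $m=2$ or $m=2-\mu$. If $y_1$ divides $v'$, then $v'\otimes T^2$ is zero in $Q$, and $v'\wedge y_\mu$ lies in $U_n$. If it does not, then $e'\leq3/4$, so $m$ is $1$ or $3/2$. For $m=1$ we obtain $v'\wedge y_1\in U_n$. For $m=3/2$ we must have $e'>1/2$. Then $y_{1/2}$ divides $v'$, and $v'\wedge y_{1/2}=0$.

For (ii), a nonzero term $v'\wedge y_\mu$ has weight $w/2=1+e/2$. Comparing digits shows that it equals
\[
\bar v=y_1\wedge y_{\varepsilon_1/2}\wedge\dots\wedge y_{\varepsilon_{n-1}/2}.
\]
By \eqref{eq:wedge}, every index of $v'$ is at least $\varepsilon_{n-1}$. This forces $\mu=\varepsilon_{n-1}/2$ and determines $v'$. By \eqref{eq:wedge} again, this $v'$ does occur in $S_Xv$. So the sum in (ii) is $\bar v$.

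It follows that $H^s(U_n)\to H^s(Q)$ is zero for $s\geq2$. By \eqref{eq:coker}, $H^s(\ext nE_1)\to H^s(Q)$ is injective for $s\geq3$. Therefore $H^s(U_n)\to H^s(\ext nE_1)$ is zero for $s\geq3$, and Lemma~\ref{lem:tower} gives $H^s(\ext nE_\nu)=0$ in that range. The case $s=2$ is Lemma~\ref{lem:H2}. Finally, the claim for $U_n$ follows from the exact sequence
\[
H^{s-1}(\ext nE_{1/2})\to H^s(U_n)\to H^s(\ext nE_1).\qedhere
\]
\end{proof}

\subsection{The Module \texorpdfstring{$E\otimes\ext2E$}{E tensor its exterior square}}

Put $P=E_1\otimes\ext2E_1$. It contains the submodule
\[
W=y_1\otimes U_2\cong\F(2)\otimes E_{1/2}.
\]

\begin{lem}\label{lem:WP}
The map $H^s(W)\to H^s(P)$ is zero for $s\geq3$.
\end{lem}
\begin{proof}
We apply Proposition~\ref{prop:criterion} with $N=\Phi W=\F(4)\otimes E_1$ and $c=8$. Let $B$ be the quotient of $A_8/A_8^4$ by the monomials of exponent less than $5/2$, and put $Q=(N\otimes B)_{>0}$. Only exponents $m<5$ occur in $Q$.

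The exponents in $[5/2,5)$ with $\alpha(8-m)\leq3$ are listed below. By Lemma~\ref{lem:digits}, the rows are the successive quotients of a filtration, beginning with a submodule.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
\text{exponents}&\text{part of }B&\text{part of }Q\\\hline
4-\nu-\mu\quad(\mu<\nu\leq1)&\F(-4)\otimes\ext2E_1&P\\
4-\nu\quad(\nu\leq1)&\F(-4)\otimes E_1&E_1\otimes E_1\\
4&\F(-4)&E_1\\
5-\mu\quad(\mu\leq\frac12)&\F(-5)\otimes E_{1/2}&E_{1/2}
\end{array}
\]
In the last row only the elements $y_1\otimes T^{5-\mu}$ have positive weight. By Propositions~\ref{prop:E} and~\ref{prop:exterior}, $H^s(Q/P)=0$ for $s\geq2$. The submodule $W\subset P$ is spanned by the elements $y_1\otimes T^{3-\mu}$ with $\mu\leq1/2$.

The element $y_\varepsilon\in N$ has weight $4+\varepsilon$. So condition (i) concerns the elements $y_{\varepsilon'}\otimes T^m$ with $\varepsilon'\geq\varepsilon$ and $m\leq2+\varepsilon'-\varepsilon/2$. Such an element is zero in $Q$ unless $m\geq5/2$. This forces $\varepsilon'=1$ and $m<3$, and then $m=3-\mu$ by the table. Thus (i) holds. The only term which survives in (ii) is $y_1\otimes T^{3-\varepsilon/2}$, so (ii) holds as well.

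Hence $H^s(W)\to H^s(Q)$ is zero for $s\geq2$. Since $H^s(P)\to H^s(Q)$ is injective for $s\geq3$, the lemma follows.
\end{proof}

\begin{prop}\label{prop:W}
$H^s(P)=0$ for $s\geq3$, and $H^s(W)=0$ for $s\geq4$.
\end{prop}
\begin{proof}
Let $J$ be the kernel of $P\to E_{1/2}\otimes\ext2E_{1/2}$. Then $W\subset J$, and
\[
J/W\cong U_3\oplus\bigl(\F(1)\otimes E_{1/2}\otimes E_{1/2}\bigr).
\]
By \eqref{eq:square}, the second summand is an iterated extension of $U_3$, $\F(1)\otimes E_1$ and $U_3$. The module $\F(1)\otimes E_1$ is in turn an extension of $U_2$ by $\F(2)$. So Propositions~\ref{prop:known}(2) and~\ref{prop:exterior} give $H^s(J/W)=0$ for $s\geq3$. Consequently $H^s(W)\to H^s(J)$ is surjective for $s\geq3$ and bijective for $s\geq4$.

By Lemma~\ref{lem:WP}, the map $H^s(J)\to H^s(P)$ is therefore zero for $s\geq3$. Lemma~\ref{lem:tower} now shows that $H^s(E_\nu\otimes\ext2E_\nu)=0$ for $s\geq3$ and all $\nu$. The long exact sequence gives $H^s(J)=0$ for $s\geq4$, and hence $H^s(W)=0$ for $s\geq4$.
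\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perfect}]
Tensor the sequence $0\to\F(1)\to E_1\to E_{1/2}\to0$ with $\F(2)$. The result is
\[
0\to\F(3)\to\Phi U_2\to W\to0.
\]
For $s\geq5$ both $H^{s-1}(W)$ and $H^s(\Phi U_2)$ vanish, by Propositions~\ref{prop:W} and~\ref{prop:exterior}.
\end{proof}

\section{The \texorpdfstring{$g_j$}{gj} Family}\label{sec:g}

Here we prove Theorem~\ref{thm:vanishing} and Theorem~\ref{thm:main}(1). We first show that $F$ is injective in highly divisible degrees, which turns Theorem~\ref{thm:perfect} into a statement about $\Ext$. We then pass to nearby degrees. Both steps follow the strategy of \cite[Section 3]{WLin}, with $3\cdot2^j$ in place of $2^j$.

\subsection{Injectivity of \texorpdfstring{$\Sq^0$}{Sq0}}

Suppose that $t=3\cdot2^j+u$ in Lemma~\ref{lem:recursion}, with $j\geq1$. Write $t'=3\cdot2^{j-1}+u'$, and put $e=u-b$ and $e'=u'-b'$. The two cases of the lemma become
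\begin{equation}\label{eq:cases}
\renewcommand{\arraystretch}{1.3}
\begin{array}{llll}
\text{(I)}&2u'=u-c-\delta,&2e'=e-l,&2a'+b'=2a+b-c-(m+\delta)/2,\\
\text{(II)}&2u'=u-c+q,&2e'=e-m-l-q,&2a'+b'\leq2a+b-c-q.
\end{array}
\end{equation}
Put $u_-=\max(-u,0)$.

\begin{lem}\label{lem:negative}
Let $M$ be a product of degree $b$, and let $a\geq0$. If $u<b$ and $j\geq2a+b+u_-$, then $\Ext^{a,3\cdot2^j+u}(M)=0$.
\end{lem}
\begin{proof}
Put $\psi=2a+b+u_-$. Since $u<b$, either $b>0$ or $u_->0$, so $\psi\geq1$. Take a counterexample with $\psi$ minimal and apply Lemma~\ref{lem:recursion}. By \eqref{eq:cases} we have $e'<0$, that is, $u'<b'$.

In case (I), $u'_-\leq(u_-+c+\delta)/2$, so
\[
\psi'\leq\psi-(u_-+c+m)/2<\psi.
\]
In case (II), $u'_-\leq(u_-+c)/2$, so $\psi'\leq\psi-q<\psi$. In both cases $j-1\geq\psi'$, and we have found a smaller counterexample.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}(1)]
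Let $s\geq5$ and $j\geq2s-4$. The map $F:\Ext^{s,3\cdot2^j}\to\Ext^{s,3\cdot2^{j+1}}$ is the edge homomorphism of \eqref{eq:CE}. The differentials entering that edge start in the groups
\[
\Ext^{s-1-q,\;3\cdot2^j+q/2}(R_q),\qquad q\geq2\text{ even}.
\]
Here $q/2<q$ and $2(s-1-q)+q\leq2s-4\leq j$, so these groups vanish by Lemma~\ref{lem:negative}. Thus $F$ is injective, and the same holds for every larger $j$. So $\Ext^{s,3\cdot2^j}$ embeds in the colimit $H^s(L_3)$, which is zero by Theorem~\ref{thm:perfect}.
\end{proof}

\subsection{The Targets of the Differentials}

Theorem~\ref{thm:vanishing}(2) is the case $M=\F$ of the next statement.

\begin{prop}\label{prop:positive}
Let $M$ be a product of degree $b$, and suppose that $e=u-b\geq0$. If $a\geq e+5$ and $j\geq2a+b+\ell(e)$, then $\Ext^{a,3\cdot2^j+u}(M)=0$.
\end{prop}
\begin{proof}
Take a counterexample with $j$ minimal. By Theorem~\ref{thm:vanishing}(1), we cannot have $b=e=0$. Apply Lemma~\ref{lem:recursion}. By \eqref{eq:cases} we have $2a'+b'\leq2a+b$, and the inequality is strict if $b>0$ or if case (II) occurs.

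Suppose that $e'<0$. Then $l>0$ or case (II) occurs, so $2a'+b'\leq j-1$. Since $u\geq b\geq c+\delta$, we also have $u'\geq0$. This contradicts Lemma~\ref{lem:negative}.

Suppose instead that $e'\geq0$. In case (I) we have $a'=a$ and $e'\leq e$. In case (II) we have $a'\geq a-q-m$ and $e'\leq2e'\leq e-q-m$. Either way $a'\geq e'+5$. Moreover $e'\leq e/2$, so $\ell(e')\leq\ell(e)$, with strict inequality if $e>0$. Since $b>0$ or $e>0$, we conclude that $2a'+b'+\ell(e')\leq j-1$. This contradicts the minimality of $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $2\leq k\leq r$. The target of $d_k$ on $g_j$ is a subquotient of
\[
\Ext^{k+4,\;3\cdot2^{j+2}+k-1}.
\]
The hypothesis gives $j+2\geq2(k+4)+\ell(k-1)$, so this group vanishes by Theorem~\ref{thm:vanishing}(2).

The class $g_j$ is nonzero by \cite{WHLin}. Writing $t=3\cdot2^{j+2}$, a differential hitting $g_j$ would start in $\Ext^{2,t-1}$, $\Ext^{1,t-2}$ or $\Ext^{0,t-3}$. These groups are zero, since $t-1$ has at least three digits and $t-2$ has at least two. So $g_j$ is nonzero on $E_{r+1}$.

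For each fixed $r$ we have shown that $d_r(g_j)=0$ for all large $j$. The Uniform Doomsday Conjecture therefore fails for this family.
\end{proof}

\section{The \texorpdfstring{$p_j'$}{pj'} Family}\label{sec:p}

We now prove Theorem~\ref{thm:main}(2). Bruner's formula (\cite[Chapter VI]{BMMS}) gives
\[
d_2(p_j')=h_0T_{j-1}\qquad(j\geq2);
\]
see \cite[Example 1.23(10)]{BX}. For $p_1'=\Sq^0(p_0')$, the internal degree $73$ of $p_0'$ is $1$ modulo $4$. The two terms of the formula are then $\Sq^1(d_2p_0')$ and $h_1\Sq^2(p_0')$. Both have filtration $7$, so $d_2(p_1')=0$.

Theorem~\ref{thm:BL} covers $j\geq4$, so it remains to show that $h_0T_1$ and $h_0T_2$ are nonzero. The classes $T_0\in\Ext^{5,146}$ and $T_1\in\Ext^{5,292}$ are indecomposable (\cite{Chen}). It is therefore enough to prove the following:

\begin{thm}\label{thm:p}
Let $t$ be $146$ or $292$, and let $z\in\Ext^{5,t}$ be indecomposable. Then $h_0F(z)\neq0$.
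\end{thm}

As in \cite{BX} and \cite{BL}, we follow the class $x_0z\in E_2^{5,1}=\Ext^{5,t+1}(V)$ through \eqref{eq:CE}. It is a product of permanent cycles, and it detects $h_0F(z)$ if it is nonzero on $E_\infty$.

\subsection{Burklund--Xu Differentials}

\begin{prop}\label{prop:BX}
The class $x_0z$ is nonzero in $\Ext^{5,t+1}(V)$.
\end{prop}
\begin{proof}
Put $\bar V=V/\langle x_0\rangle$. Multiplication by $x_0$ has as its kernel the image of the connecting map $\Ext^{4,t+1}(\bar V)\to\Ext^{5,t}$, and the connecting map is $\Ext$-linear. So it suffices to show that every element of $\Ext^{4,t+1}(\bar V)$ is divisible by $h_7$ if $t=146$, and by $h_8$ if $t=292$.

Filtering $\bar V$ by the index of $x_a$ gives the Burklund--Xu spectral sequence. In the degree of interest,
\[
E_1=\bigoplus_{a\geq1}x_a\cdot\Ext^{4,t+1-2^a},\qquad d_1(x_{a+1}\cdot y)=x_a\cdot h_ay.
\]
All the degrees $t+1-2^a$ are odd. By \cite{WHLin}, the odd-degree part of $\Ext^4$ is spanned by $e_0$, $p_0$, $D_3(0)$ and $p_0'$, of degrees $21$, $37$, $65$ and $73$, together with the products $h_ic_0$ and $h_0c_i$ and the monomials in the $h_i$ with an odd power of $h_0$. Using the relations $h_ih_{i+1}=0$, $h_ih_{i+2}^2=0$ and $h_3c_0=0$, we obtain the following bases of $E_1$.

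For $t=146$ the degrees are $145,143,139,131,115,83,19$, and the classes are:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l}
x_1\cdot h_0h_3^2h_7&h_7\text{ times the permanent cycle }x_1\cdot h_0h_3^2\\
x_3\cdot c_0h_7&h_7\text{ times the permanent cycle }x_3\cdot c_0\\
x_4\cdot h_0^3h_7&\text{supports a }d_1\text{ to }x_3\cdot h_0^3h_3h_7\\
x_7\cdot h_0^3h_4&\text{supports a }d_1\text{ to }x_6\cdot h_0^3h_4h_6
\end{array}
\]
Here $x_1$ is the bottom class of $\bar V$, and $x_3\cdot c_0$ is a permanent cycle because $\Ext^{4,15}=\Ext^{4,17}=0$.

For $t=292$ the degrees are $291,289,285,277,261,229,165,37$, and the classes are:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l}
x_2\cdot h_0h_4^2h_8&h_8\text{ times the permanent cycle }x_2\cdot h_0h_4^2\\
x_4\cdot h_0h_2h_4h_8&\text{equals }d_1(x_5\cdot h_0h_2h_8)\\
x_5\cdot h_0h_2h_7^2&\text{supports a }d_1\text{ to }x_4\cdot h_0h_2h_4h_7^2\\
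x_7\cdot h_0h_2h_5h_7&\text{equals }d_1(x_8\cdot h_0h_2h_5)\\
x_8\cdot p_0&\text{supports a }d_1\text{ to }x_7\cdot h_7p_0
\end{array}
\]
Here $x_2\cdot h_0h_4^2$ is a permanent cycle because $h_0h_1=0$.

The four products in $\Ext^5$ which appear as targets are nonzero by the presentation in \cite{Chen}. Each table has at most one class for each $a$, so there is no cancellation. Thus $E_\infty$ is spanned by multiples of permanent cycles by $h_7$ in the first case and by $h_8$ in the second. This proves the required divisibility.
\end{proof}

\subsection{Cartan--Eilenberg Differentials}

\begin{lem}\label{lem:primitives}
If $M$ is a product of degree $b$ and $\Ext^{0,n}(M)\neq0$, then $n\leq2^b-1$.
\end{lem}
\begin{proof}
This is clear for $b=0$. For $b>0$, only case (I) of Lemma~\ref{lem:recursion} can occur, and $b'\leq b-c-1$. By induction on $b$,
\[
n\leq2(2^{b'}-1)+c+1\leq2^{b-c}+c-1\leq2^b-1.\qedhere
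\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:p}]
By Proposition~\ref{prop:BX}, it remains to show that no differential of \eqref{eq:CE} hits $x_0z$. The internal degree $2t+1$ is odd, so the only possible sources are
\[
E_2^{0,5}=\Ext^{0,t+3}(R_5)\qquad\text{and}\qquad E_2^{2,3}=\Ext^{2,t+2}(R_3).
\]
The first vanishes by Lemma~\ref{lem:primitives}.

Suppose that the second is nonzero, and apply Lemma~\ref{lem:recursion} with $m=b=3$ and $c=l=0$. Since $t$ is even, case (I) is impossible, and in case (II) we must have $q=2$ and $i=0$. So $\Ext^{0,t/2+2}(M')\neq0$ for some product $M'$ of degree $5$. As $t/2+2>31$, this contradicts Lemma~\ref{lem:primitives}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{Adams}
J.~F. Adams, \emph{On the non-existence of elements of Hopf invariant one}, Ann. of Math. (2) \textbf{72} (1960), 20--104.

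\bibitem{BL}
J.~Benson and R.~Li, \emph{Indecomposable uniform families on the Adams 4-line}, arXiv preprint, November 2026.

\bibitem{BMMS}
R.~R. Bruner, J.~P. May, J.~E. McClure and M.~Steinberger, \emph{$H_\infty$ ring spectra and their applications}, Lecture Notes in Math. 1176, Springer, 1986.

\bibitem{BX}
R.~Burklund and Z.~Xu, \emph{The Adams differentials on the classes $h_j^3$}, arXiv:2302.11869.

\bibitem{Chen}
T.-W. Chen, \emph{Determination of $\Ext_{\mathcal A}^{5,*}(\mathbb Z/2,\mathbb Z/2)$}, Topology Appl. \textbf{158} (2011), 660--689.

\bibitem{HHR}
M.~A. Hill, M.~J. Hopkins and D.~C. Ravenel, \emph{On the nonexistence of elements of Kervaire invariant one}, Ann. of Math. (2) \textbf{184} (2016), 1--262.

\bibitem{WLin}
Weinan Lin, \emph{The length of Kervaire differentials in the Adams spectral sequence}, arXiv:2612.33289.

\bibitem{WHLin}
Wen-Hsiung Lin, \emph{$\Ext_A^{4,*}(\mathbb Z/2,\mathbb Z/2)$ and $\Ext_A^{5,*}(\mathbb Z/2,\mathbb Z/2)$}, Topology Appl. \textbf{155} (2008), 459--496.

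\bibitem{Minami}
N.~Minami, \emph{The Adams spectral sequence and the triple transfer}, Amer. J. Math. \textbf{117} (1995), 965--985.

\bibitem{Palmieri}
J.~H. Palmieri, \emph{The Lambda algebra and $\Sq^0$}, Geom. Topol. Monogr. \textbf{11} (2007), 201--216.

\bibitem{Wang}
J.~S.~P. Wang, \emph{On the cohomology of the mod-2 Steenrod algebra and the non-existence of elements of Hopf invariant one}, Illinois J. Math. \textbf{11} (1967), 480--490.

\end{thebibliography}

\end{document}
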